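\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage,hyperref}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\newcommand{\Cc}{\mathbf{C}}
\newcommand{\Rr}{\mathbf{R}}
\newcommand{\Zz}{\mathbf{Z}}
\newcommand{\Pp}{\mathbf{P}}
\newcommand{\Fp}{{\mathbf{F}_p}}
\newcommand{\Fpt}{{\mathbf{F}_p^\times}}
\newcommand{\expect}{\mathbf{E}}
\newcommand{\st}{\mathrm{ST}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\dvar}[1]{d^{\mathrm{var}}_{#1}}
\newcommand{\dhol}[1]{d^{\mathrm{Hol}}_{#1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SL}{SL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
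\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The area and the H\"older regularity of Kloosterman paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Kloosterman paths modulo a prime, with a single varying parameter, converge in law as rough paths, in the optimal range of variation exponents. This gives the limiting distribution of their signed area, and of ordered multiple Kloosterman sums of every depth. We also prove convergence in H\"older norm with any exponent below $1/4$, with any exponent below $1/3$ for almost all additive characters, and with any exponent below $1/2$ after a change of time that tends to the identity. For Birch sums, the change of time is necessary from the exponent $1/3$ onwards.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime, write $e(z)=e^{2i\pi z}$ and $\psi_p(z)=e(z/p)$, and fix $b\in\Fpt$. The classical case is $b=1$, but $b$ may depend on $p$. For $a\in\Fp$, the \emph{Kloosterman path} $t\mapsto K_p(t,a)$ is the function on $[0,1]$ which satisfies
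$$
K_p\Bigl(\frac{j}{p-1},a\Bigr)=\frac{1}{\sqrt p}\sum_{1\leq x\leq j}\psi_p(ax+b\bar x),\qquad 0\leq j\leq p-1,
$$
and is affine between these points. Choosing $a$ uniformly in $\Fpt$ gives a random path $K_p$.

Let $(\st_h)_{h\in\Zz}$ be independent random variables with the Sato--Tate distribution on $[-2,2]$. Kowalski and Sawin~\cite[Th.~1.1]{ks} proved that the finite distributions of $K_p$ converge to those of the continuous process
$$
\rK(t)=\lim_{H\to+\infty}\rK_H(t),\qquad
\rK_H(t)=t\,\st_0+\sum_{1\leq |h|\leq H}\frac{e(ht)-1}{2i\pi h}\st_h.
$$
After a second average over $b$, they obtained convergence in law in $C([0,1])$.

Neither statement applies to one of the simplest measures of the shape of a plane curve, namely the area that it sweeps out. Adding H\"older or variation norms of the path does not help. Indeed, the loops $n^{-1/2}(e(nt)-1)$ tend to $0$ in every H\"older norm of exponent $<1/2$, hence in $r$-variation for every $r>2$, yet each has signed area $\pi$. Following Lyons~\cite{lyons}, we therefore make the area a part of the path.

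Let $\cE$ be the space of continuous maps $\bX=(X,A)\colon[0,1]\to\Cc\times\Rr$ which vanish at $0$, with the uniform topology. For $s\leq t$, put
$$
X_{s,t}=X(t)-X(s),\qquad A_{s,t}=A(t)-A(s)-\tfrac12\Imag\bigl(\overline{X(s)}X(t)\bigr).
$$
The \emph{lift} of a piecewise smooth path $X$ is given by $A(t)=\frac12\Imag\int_0^t\overline{X}\,dX$. In that case $A_{s,t}$ is the signed area between the arc $X([s,t])$ and its chord. For $\bX,\bX'\in\cE$, let
$$
\Delta(s,t)=\max\bigl(|X_{s,t}-X'_{s,t}|,\ |A_{s,t}-A'_{s,t}|^{1/2}\bigr),
$$
and define the (possibly infinite) distances
$$
\dvar{r}(\bX,\bX')=\sup_{t_0<\cdots<t_n}\Bigl(\sum_i\Delta(t_{i-1},t_i)^r\Bigr)^{1/r},\qquad
\dhol{\alpha}(\bX,\bX')=\sup_{s<t}\frac{\Delta(s,t)}{(t-s)^\alpha}.
$$
For $2<r<3$ and $1/3<\alpha<1/2$, these define the usual rough path topologies. Convergence in law for a distance means convergence of the expectations of all bounded functions which are continuous for that distance.

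We denote by $\bK_p=(K_p,A_p)$ the lift of $K_p$, and by $(\rK_H,\rA_H)$ the lift of $\rK_H$.

\begin{theorem}\label{th-main}
\emph{(1)} For each $t$, the random variables $\rA_H(t)$ converge in every $L^n$, $n<+\infty$, to a limit $\rA(t)$. The process $\bK=(\rK,\rA)$ has a version such that, almost surely, $\dhol{\alpha}(\bK,0)<+\infty$ for all $\alpha<1/2$.

\emph{(2)} As $p\to+\infty$, the lifted Kloosterman paths $\bK_p$ converge in law to $\bK$ for the distance $\dvar{r}$ if and only if $r>2$.
\end{theorem}

The proof applies equally when $a$ is restricted to an arithmetic or geometric progression with at least $p^{1/2+\eps}$ elements, for instance a multiplicative subgroup of that size.

H\"older distances are more demanding than variation distances, because one short interval with an unusually large sum is enough to make them large.

\begin{theorem}\label{th-holder}
\emph{(1)} For every $\alpha<1/4$, the paths $\bK_p$ converge in law to $\bK$ for $\dhol{\alpha}$.

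\emph{(2)} There are sets $E_p\subset\Fpt$ with $|E_p|\ll p/\log p$ such that, if $b\notin E_p$ for all $p$, then the same holds for every $\alpha<1/3$. In particular, it holds for every $\alpha<1/3$ when $(a,b)$ is uniform in $\Fpt\times\Fpt$.

\emph{(3)} For any choice of $b$, there are increasing homeomorphisms $\tau_p$ of $[0,1]$, depending on $a$, whose Lipschitz constants tend to $1$ in probability, such that $\bK_p\circ\tau_p$ converges in law to $\bK$ for $\dhol{\alpha}$, for every $\alpha<1/2$. No change of time achieves $\alpha=1/2$.
\end{theorem}

Since the limit is H\"older continuous of every order $<1/2$, one would like to remove $\tau_p$ in (3). We cannot do this for Kloosterman sums (see Section~\ref{sec-final}). For the other family studied in~\cite{ks}, which has the same monodromy and the same limit, it is impossible.

\begin{theorem}\label{th-birch}
Replace the summands $\psi_p(ax+b\bar x)$ by those of the Birch sums, $\psi_p(ax+x^3)$. Then Theorem~\ref{th-main} and parts \emph{(1)} and \emph{(3)} of Theorem~\ref{th-holder} remain true. However, these paths do not converge in law to $\rK$ in any H\"older norm of exponent $\alpha\geq1/3$, even without their areas.
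\end{theorem}

\begin{remark}
In~\cite{ks}, the Birch path has one more segment, corresponding to $x=0$. This has no effect on the arguments below.
\end{remark}

Theorem~\ref{th-main} determines the distribution of exponential sums over simplices.

\begin{theorem}\label{th-applis}
Let $a$ be uniform in $\Fpt$, and put $\xi(x)=\psi_p(ax+b\bar x)$.

\emph{(1)} The signed area
$$
A_p(1)=\frac{1}{2p}\sum_{0<x<y<p}\sin\Bigl(\frac{2\pi}{p}\bigl(a(y-x)+b(\bar y-\bar x)\bigr)\Bigr)
$$
converges in law to
\begin{equation}\label{eq-area}
\rA(1)=\frac1{4\pi}\sum_{h\geq1}\frac{(\st_h-\st_0)^2-(\st_{-h}-\st_0)^2}{h}.
\end{equation}

\emph{(2)} For fixed complex square matrices $U$ and $V$ of the same size, the ordered product
$$
\prod_{x=1}^{p-1}\Bigl(1+\frac{\xi(x)U+\overline{\xi(x)}V}{\sqrt p}\Bigr)
$$
converges in law to $Y(1)$, where $Y$ solves the rough differential equation
$$
dY=Y\bigl(U\,d\rK+V\,d\overline{\rK}-\tfrac12(UV+VU)\,dt\bigr),\qquad Y(0)=1,
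$$
driven by $\bK$.

\emph{(3)} The multiple Kloosterman sums
$$
\frac{1}{p^{k/2}}\sum_{0<x_1<\cdots<x_k<p}\psi_p\Bigl(\sum_{j=1}^k\epsilon_j(ax_j+b\bar x_j)\Bigr),
$$
for $k\geq1$ and $\epsilon_j=\pm1$, have a joint limiting distribution.
\end{theorem}

The only arithmetic input in Theorem~\ref{th-main} is the independence of shifted Kloosterman sheaves, as in~\cite{ks}. In particular, the hypothesis on short sums in~\cite[\S 3]{ks} is not needed. We combine this input with two observations:

(1) The area of an arc is a discrete Hilbert transform, with respect to $a$, of the squared length of its chord; see~(\ref{eq-hilbert}).

(2) It is enough to control chords and areas on average over the position of the arc. On short arcs, a logarithmic saving then suffices for every $r>2$.

H\"older convergence requires essentially sharp moment bounds at all scales. Fourth moments give the exponent $1/4$. The exponent $1/3$ comes from a sixth moment, which we estimate using hyperplane sections of the Barth--Nieto quintic through one of its nodes.

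In Section~\ref{sec-finite} we construct $\bK$ and prove convergence of finite distributions. Section~\ref{sec-tight} completes the proof of Theorem~\ref{th-main}, and Section~\ref{sec-holder} proves Theorems~\ref{th-holder} and~\ref{th-birch}. Theorem~\ref{th-applis} is deduced in Section~\ref{sec-applis}. Section~\ref{sec-final} discusses what remains open, and related work.

\subsection*{Notation}
Frequencies modulo $p$ are represented by integers $|h|<p/2$, and $p$ is always large enough. For $\bX\in\cE$, we write
$$
\rho(s,t)=\max\bigl(|X_{s,t}|,|A_{s,t}|^{1/2}\bigr).
$$
For $s\leq t\leq u$, the definitions give Chen's relation
\begin{equation}\label{eq-chen}
A_{s,u}=A_{s,t}+A_{t,u}+\tfrac12\Imag\bigl(\overline{X_{s,t}}X_{t,u}\bigr),
\end{equation}
and hence $\rho(s,u)\leq\rho(s,t)+\rho(t,u)$. For a polynomial $Q$, we denote by $\|Q\|_1$ the sum of the moduli of its coefficients. This norm is submultiplicative.

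\section{Proof of convergence of finite distributions}\label{sec-finite}

We first construct the limit. The variables $\st_h$ are independent, bounded and centered, with variance $1$. The inequalities of Khintchine and of Hanson--Wright~\cite{rv} therefore give, for $n\geq1$ and finitely supported complex coefficients,
\begin{equation}\label{eq-hw}
\Bigl\|\sum_hc(h)\st_h\Bigr\|_{L^n}\ll_n\|c\|_2,\qquad
\Bigl\|\sum_{h,k}c(h,k)\st_h\st_k-\sum_hc(h,h)\Bigr\|_{L^n}\ll_n\|c\|_2,
\end{equation}
where $\|c\|_2$ is the $\ell^2$-norm of the family of coefficients.

\begin{proposition}\label{pr-limit}
Part \emph{(1)} of Theorem~\ref{th-main} and formula~\emph{(\ref{eq-area})} hold. Moreover, no sequence of random elements of $\cE$ whose first components have bounded variation converges in law to $\bK$ for $\dvar{r}$ with $r\leq2$, or for $\dhol{\alpha}$ with $\alpha\geq1/2$.
\end{proposition}

\begin{proof}
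Since $\rK_H'(t)=\sum_{|h|\leq H}\st_he(ht)$, we have
$$
(\rA_H)_{s,t}=\sum_{|h|,|k|\leq H}c_{s,t}(h,k)\st_h\st_k,\qquad
c_{s,t}(h,k)=\frac1{4i}\iint_{[s,t]^2}\sgn(v-u)e(kv-hu)\,du\,dv.
$$
Parseval's formula gives $\|c_{s,t}\|_2=(t-s)/4$. Exchanging $u$ and $v$ shows that $c_{s,t}(h,h)$ is odd in $h$, so its sum over any finite symmetric set vanishes. By~(\ref{eq-hw}), the sequence $\rA_H(t)$ is Cauchy in $L^n$, and the limit satisfies
$$
\|\rK_{s,t}\|_{L^n}\ll_n(t-s)^{1/2},\qquad\|\rA_{s,t}\|_{L^n}\ll_nt-s.
$$
By Kolmogorov's criterion for rough paths~\cite[Th.~3.1]{fh}, these bounds for all $n$ give a version with $\dhol{\alpha}(\bK,0)<+\infty$ for all $\alpha<1/2$.

For $h\neq0$, direct integration gives
$$
c_{0,1}(h,h)=\frac1{4\pi h},\qquad c_{0,1}(h,0)=c_{0,1}(0,h)=-\frac1{4\pi h},
$$
and all other values of $c_{0,1}$ are zero. This proves~(\ref{eq-area}).

Finally, let $Q_m(X)$ be the sum of the squared moduli of the increments of $X$ over the dyadic intervals $I$ of length $2^{-m}$. The vectors $(\int_Ie(ht)\,dt)_{h\in\Zz}$ are orthogonal, with squared norm $2^{-m}$. Thus $Q_m(\rK)$ is a quadratic form in the $\st_h$ whose matrix has trace $1$ and $\ell^2$-norm $2^{-m/2}$. By~(\ref{eq-hw}), we have $\expect|Q_m(\rK)-1|^2\ll2^{-m}$, so $Q_m(\rK)\to1$ almost surely. The function
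$$
\bX\mapsto\min\bigl(1,\limsup_mQ_m(X)^{1/2}\bigr)
$$
is therefore almost surely $1$ at $\bK$. It vanishes if $X$ has bounded variation, and it is $1$-Lipschitz for $\dvar{2}$, hence for all the distances in the statement.
\end{proof}

We now fix the arithmetic setting. For each $p$, let $\xi\colon\Fp\to\Cc$ be a random function, with Fourier coefficients
$$
Z_h=\frac1{\sqrt p}\sum_{x\in\Fp}\xi(x)\psi_p(-hx),
$$
and let
$$
\eta_k=\max_{h_1,\ldots,h_k}\bigl|\expect(Z_{h_1}\cdots Z_{h_k})-\expect(\st_{h_1}\cdots\st_{h_k})\bigr|.
$$
We call the family \emph{admissible} if $|\xi|\leq1$, if $Z_h\in[-2,2]$ for all $h$, and if $\eta_k\ll_{k,C}(\log p)^{-C}$ for all $k$ and $C$. For a homogeneous polynomial $Q$ of degree $k$, we have
\begin{equation}\label{eq-compare}
|\expect Q(Z)-\expect Q(\st)|\leq\eta_k\|Q\|_1.
\end{equation}

Let $P\colon\Rr\to\Cc$ be affine between consecutive integers, with $P(0)=0$ and $P(n)-P(n-1)=\xi(n)/\sqrt p$. Let $(P,B)$ be its lift, and put $\bK_p(t)=(P,B)((p-1)t)$. For integers $x$ and $y=x+N$ with $0\leq N<p$, we have
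$$
B_{x,y}=\frac1{4ip}\sum_{x<m,n\leq y}\sgn(n-m)\overline{\xi(m)}\xi(n)=\sum_{h,k}c^{(p)}_{x,y}(h,k)Z_hZ_k,
$$
where
$$
c^{(p)}_{x,y}(h,k)=\frac1{4ip^2}\sum_{x<m,n\leq y}\sgn(n-m)\psi_p(kn-hm).
$$
As in the continuous case,
\begin{equation}\label{eq-cp}
\|c^{(p)}_{x,y}\|_2^2=\frac{N(N-1)}{16p^2},\qquad c^{(p)}_{x,y}(-h,-h)=-c^{(p)}_{x,y}(h,h).
\end{equation}

For $u\in\Fp$, we also consider the twisted sums
\begin{equation}\label{eq-su}
S_u(x)=\frac1{\sqrt p}\sum_{x<n\leq x+N}\xi(n)\psi_p(un)=\sum_h\gamma(h)\psi_p(hx)Z_{h-u},
\end{equation}
so that $S_0(x)=P_{x,x+N}$. The coefficients $\gamma(h)=p^{-1}\sum_{n=1}^N\psi_p(hn)$ satisfy
\begin{equation}\label{eq-gamma}
|\gamma(h)|\leq\min\Bigl(\frac Np,\frac1{2|h|}\Bigr),\qquad\|\gamma\|_1\ll\log p,\qquad\|\gamma\|_2^2=\frac Np.
\end{equation}
Expand $\sgn(d)/(4i)=\sum_u\kappa(u)\psi_p(ud)$ for $|d|<p/2$. Since $\sgn$ is a difference of indicator functions of two intervals, we obtain for $N<p/2$ the formula
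\begin{equation}\label{eq-hilbert}
B_{x,x+N}=\sum_{u\in\Fp}\kappa(u)|S_u(x)|^2,\qquad\|\kappa\|_1\ll\log p.
\end{equation}
These formulas hold for arbitrary real values of the $Z_h$, so they are identities of polynomials. In particular,
\begin{equation}\label{eq-lone}
\|P_{x,x+N}\|_1\ll\log p,\qquad\|B_{x,x+N}\|_1\ll(\log p)^3.
\end{equation}
The second bound extends to all $N<p$ by cutting the interval in two and using~(\ref{eq-chen}).

\begin{proposition}\label{pr-finite}
For an admissible family, the finite distributions of $\bK_p$ converge to those of $\bK$.
\end{proposition}

\begin{proof}
Fix $t$ and let $y=\lfloor(p-1)t\rfloor$. Since $|\xi|\leq1$ and $P(y)\ll\log p$, we have
$$
\bK_p(t)=(P_{0,y},B_{0,y})+O(p^{-1/2}\log p).
$$
For fixed $H$, let $P^H$ and $B^H$ be obtained from $P_{0,y}$ and $B_{0,y}$ by setting $Z_h=0$ for $|h|>H$. Their coefficients are Riemann sums, which converge to the coefficients of $\rK_H(t)$ and $\rA_H(t)$. By the method of moments, the bounded vector $(Z_h)_{|h|\leq H}$ converges in law to $(\st_h)_{|h|\leq H}$. Hence $(P^H,B^H)$ converges in law to $(\rK_H(t),\rA_H(t))$, jointly for finitely many values of $t$.

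Next, (\ref{eq-compare}) and~(\ref{eq-lone}) allow us to estimate the remainders with Sato--Tate variables in place of the $Z_h$. By~(\ref{eq-hw}), (\ref{eq-cp}) and~(\ref{eq-gamma}), this gives
\begin{align*}
\expect|P_{0,y}-P^H|^4&\ll H^{-2}+\eta_4(\log p)^4,\\
\expect|B_{0,y}-B^H|^2&\ll\frac{y(y-1)}{16p^2}-\sum_{|h|,|k|\leq H}|c^{(p)}_{0,y}(h,k)|^2+\eta_4(\log p)^6.
\end{align*}
As $p\to+\infty$, the last right-hand side tends to $\|c_{0,t}\|_2^2-\sum_{|h|,|k|\leq H}|c_{0,t}(h,k)|^2$. Both remainders thus tend to $0$ in probability when $p$, and then $H$, tends to infinity. We conclude by~\cite[Th.~3.2]{billingsley}.
\end{proof}

It remains to check that our families are admissible.

\begin{lemma}\label{lm-katz}
Let $\xi(x)=\psi_p(ax+b\bar x)$, with $\xi(0)=0$, or let $\xi(x)=\psi_p(ax+x^3)$. If $a$ is uniform in $\Fp$ or in $\Fpt$, the family is admissible and $\eta_k\ll_kp^{-1/2}$, uniformly in $b$. It is also admissible if $a$ is uniform in an arithmetic or geometric progression $\Omega$ with $|\Omega|\geq p^{1/2+\eps}$, for some fixed $\eps>0$.
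\end{lemma}

\begin{proof}
Each $Z_h$ is a normalized Kloosterman or Birch sum, so it lies in $[-2,2]$ by Weil's bound. Up to sign, $a\mapsto Z_h$ is the trace function of a sheaf $\mathcal F_h$ of rank $2$, weight $0$ and bounded conductor. It is shown in~\cite[\S 2]{ks}, from the work of Katz~\cite{katz-mg,katz-gkm}, that for distinct values of $h$ the direct sum of the $\mathcal F_h$ has geometric and arithmetic monodromy group $\SL_2\times\cdots\times\SL_2$. (The parameter $b$ only rescales $a$ and $h$.)

Outside at most $k$ points, $\mathcal F_{h_1}\otimes\cdots\otimes\mathcal F_{h_k}$ is therefore the direct sum of $\expect(\st_{h_1}\cdots\st_{h_k})$ trivial sheaves and of geometrically irreducible sheaves of rank at least $2$. The latter have no geometric coinvariants, even after a twist by a sheaf of rank $1$. Deligne's theorem~\cite{deligne}, in the form of~\cite[Prop.~1.1]{fkm}, gives
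$$
\sum_{a\in\Fp}\lambda(a)\bigl(Z_{h_1}\cdots Z_{h_k}-\expect(\st_{h_1}\cdots\st_{h_k})\bigr)\ll_k\sqrt p
$$
for every additive or multiplicative character $\lambda$. The trivial character gives the first claim. The indicator function of $\Omega$ is a combination of characters with coefficients of $\ell^1$-norm $O(\log p)$, so in that case $\eta_k\ll_k\sqrt p(\log p)/|\Omega|$.
\end{proof}

\section{Proof of tightness}\label{sec-tight}

In this section the family is admissible. From now on, $N$ ranges over the powers of $2$ with $1\leq N<p/2$. For $q\geq1$, define the random variable
$$
m_q(N)=\Bigl(\frac1N\sum_{x=0}^{p-1}\max\bigl(|P_{x,x+N}|,|B_{x,x+N}|^{1/2}\bigr)^q\Bigr)^{1/q}.
$$
The quantity $(N/p)^{1/q}m_q(N)$ is an $L^q$-norm on a probability space, so
\begin{equation}\label{eq-mono}
m_r(N)\leq(N/p)^{1/q-1/r}m_q(N)\qquad\text{for }r\leq q.
\end{equation}
Let $\rho$ be attached to $\bK_p$. For $0<\delta\leq1$, put
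$$
v_{q,\delta}(t)=\sup\sum_i\rho(s_i,t_i)^q,
$$
where the supremum is over finite families of non-overlapping intervals $[s_i,t_i]\subset[0,t]$ of length at most $\delta$. In particular, $v_{q,1}(1)^{1/q}=\dvar{q}(\bK_p,0)$.

We need three lemmas. The first is a standard interpolation argument, and the second is a discrete relative of the Garsia--Rodemich--Rumsey inequality~\cite{grr}.

\begin{lemma}\label{lm-upgrade}
Suppose that $\bX_p$ converges in law to $\bX$ in $\cE$. If $\dvar{s}(\bX_p,0)$ is bounded in probability, the convergence holds for $\dvar{r}$ for all $r>s$. If $\dhol{\beta}(\bX_p,0)$ is bounded in probability, it holds for $\dhol{\alpha}$ for all $\alpha<\beta$.
\end{lemma}

\begin{lemma}\label{lm-chain}
For $q\geq1$ and $0<\delta\leq1$, we have
$$
v_{q,\delta}(1)^{1/q}\leq16\sum_{N\leq\max(1,\delta p)}m_q(N).
$$
\end{lemma}

\begin{lemma}\label{lm-moments}
We always have $m_2(N)^2\ll\log p$. If $q$ is a multiple of $4$, then
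$$
\expect(m_q(N)^q)\ll_q(N/p)^{q/2-1}+\eta_q(\log p)^{2q}.
$$
\end{lemma}

We postpone their proofs and deduce the main theorem, for any admissible family.

\begin{proof}[Proof of Theorem~\ref{th-main}]
By Proposition~\ref{pr-limit}, only the convergence for $r>2$ remains to be proved. Let $2<r\leq4$, and put $\theta=\eta_4(\log p)^8$.

If $N/p\geq\theta$, then $\expect(m_4(N)^4)\ll N/p$ by Lemma~\ref{lm-moments}, and~(\ref{eq-mono}) gives
$$
\expect(m_r(N))\ll(N/p)^{1/2-1/r}.
$$
If $N/p<\theta$, we use instead H\"older's inequality $m_r^r\leq(m_2^2)^{2-r/2}(m_4^4)^{r/2-1}$, and obtain
$$
\expect(m_r(N)^r)\ll(\log p)\,\theta^{r/2-1}.
$$
This decays faster than any power of $\log p$, and there are $O(\log p)$ values of $N$. Lemma~\ref{lm-chain} now shows that
\begin{equation}\label{eq-mesh}
\expect\bigl(v_{r,\delta}(1)^{1/r}\bigr)\ll_r\delta^{1/2-1/r}+o(1)
\end{equation}
as $p\to+\infty$, uniformly in $\delta$.

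Taking $\delta=1$, we see that $\dvar{r}(\bK_p,0)$, and hence $\|K_p\|_\infty$, is bounded in probability. Moreover,
$$
|K_p(t)-K_p(s)|\leq\rho(s,t),\qquad|A_p(t)-A_p(s)|\leq\rho(s,t)^2+\|K_p\|_\infty\,\rho(s,t),
$$
so~(\ref{eq-mesh}) with $\delta$ small controls the modulus of continuity of $\bK_p$. With Proposition~\ref{pr-finite}, this gives convergence in law in $\cE$ (see~\cite[Th.~7.5]{billingsley}). Since $r$ can be arbitrarily close to $2$, Lemma~\ref{lm-upgrade} completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-upgrade}]
Let $\eps>0$. The function $\dvar{s}(\cdot,0)$ is lower semicontinuous on $\cE$. By Prokhorov's theorem and the hypothesis, there is a compact set $\mathcal C\subset\cE$ on which this function is bounded, and which contains each $\bX_p$ with probability at least $1-\eps$. As $\mathcal C$ is closed, the same is true of $\bX$.

The inequality $(\dvar{r})^r\leq(\sup\Delta)^{r-s}(\dvar{s})^s$ shows that $\dvar{r}$ induces the uniform topology on $\mathcal C$. By Tietze's theorem, a bounded $\dvar{r}$-continuous function agrees on $\mathcal C$ with a continuous function on $\cE$ that has the same bound. We apply the convergence in $\cE$ to the latter, and let $\eps\to0$. The H\"older case is identical, using $\dhol{\alpha}\leq(\sup\Delta)^{1-\alpha/\beta}(\dhol{\beta})^{\alpha/\beta}$.
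\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-chain}]
We rescale time, so that in this proof $\rho$ is attached to $(P,B)$ on $[0,p-1]$. Let $D$ be the largest value of $N$ in the sum. Then $4D\geq\delta p$. After cutting each interval into four parts, it suffices to prove that
$$
\Bigl(\sum_i\rho(x_i,y_i)^q\Bigr)^{1/q}\leq4\sum_{N\leq D}m_q(N)
$$
for non-overlapping intervals $[x_i,y_i]$ of length at most $D$.

Each of these consists of an interval with integer endpoints, possibly empty, and at most two pieces lying in intervals $[n,n+1]$. On such a piece of length $\ell$, the value of $\rho$ is $\ell\rho(n,n+1)$. By Minkowski's inequality, these pieces contribute at most $2m_q(1)$.

Now fix a residue $w$ modulo $D$, and consider the nested intervals $[x,x+N]$ with $N\leq D$ and $x\equiv w\pmod N$. An interval with integer endpoints and length at most $D$ is the union of the maximal such intervals that it contains, and at most two of these have any given length. The remaining contribution is therefore at most
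$$
2\sum_{N\leq D}\Bigl(\sum_{\substack{0\leq x<p\\x\equiv w\ (\mathrm{mod}\ N)}}\rho(x,x+N)^q\Bigr)^{1/q}.
$$
By concavity, the average of this bound over $w$ is at most $2\sum_{N\leq D}m_q(N)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-moments}]
By~(\ref{eq-su}), (\ref{eq-gamma}) and Plancherel's formula, we have
$$
\frac1N\sum_x|S_u(x)|^2=\frac pN\sum_h|\gamma(h)|^2Z_{h-u}^2\leq4
$$
for every $u$. The first assertion follows from~(\ref{eq-hilbert}).

If $4\mid q$, then $m_q(N)^q\leq Q(Z)$, where
$$
Q=\frac1N\sum_x\bigl(|S_0(x)|^q+B_{x,x+N}^{q/2}\bigr)
$$
is a homogeneous polynomial of degree $q$. By~(\ref{eq-hw}), (\ref{eq-cp}) and~(\ref{eq-gamma}), we have $\expect Q(\st)\ll(N/p)^{q/2-1}$. In view of~(\ref{eq-compare}), it is enough to show that $\|Q\|_1\ll(\log p)^{2q}$.

By~(\ref{eq-hilbert}), $Q$ is a combination, with coefficients of $\ell^1$-norm $O((\log p)^{q/2})$, of the polynomials
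$$
\frac1N\sum_x|S_{u_1}(x)|^2\cdots|S_{u_{q/2}}(x)|^2.
$$
Expand one of these using~(\ref{eq-su}). The sum over $x$ produces a factor $p$ and determines one of the $q$ frequencies in terms of the others. Its norm is thus at most $(p/N)\|\gamma\|_\infty\|\gamma\|_1^{q-1}\ll(\log p)^{q-1}$.
\end{proof}

\section{Proof of H\"older convergence}\label{sec-holder}

We begin with the change of time, which exists for every admissible family.

\begin{proof}[Proof of Theorem~\ref{th-holder} (3)]
For $j\geq1$, let $r_j=2+1/j$ and
$$
L_{j,\delta}(\bX)=\sup_{t-s\geq\delta}\frac{\rho(s,t)^{r_j}}{t-s}.
$$
For fixed $\delta$, this function is continuous on $\cE$. Moreover $L_{j,\delta}(\bK)\leq\dhol{1/r_j}(\bK,0)^{r_j}$, which is almost surely finite and does not depend on $\delta$. By Theorem~\ref{th-main} and a diagonal argument, we can choose $\delta_p\to0$ so slowly that $L_j=L_{j,\delta_p}(\bK_p)$ is bounded in probability for each $j$.

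Put $v_j=v_{r_j,\delta_p}$. This function is non-decreasing. It is also continuous, since $v_j(t)^{1/r_j}-v_j(s)^{1/r_j}$ is at most the length of the arc $K_p([s,t])$. By~(\ref{eq-mesh}), $v_j(1)\to0$ in probability. Define
$$
v(t)=\sum_{j\geq1}2^{-j}\frac{v_j(t)}{1+v_j(1)},\qquad\sigma(t)=\frac{t+v(t)}{1+v(1)},\qquad\tau_p=\sigma^{-1}.
$$
Then $v(1)\leq1$, and $v(1)\to0$ in probability. The map $\tau_p$ is $(1+v(1))$-Lipschitz and lies within $v(1)$ of the identity. Hence $\bK_p\circ\tau_p$ converges in law to $\bK$ in $\cE$.

If $t-s\leq\delta_p$, then
$$
\rho(s,t)^{r_j}\leq v_j(t)-v_j(s)\leq2^{j+1}(1+v_j(1))(\sigma(t)-\sigma(s)).
$$
If $t-s\geq\delta_p$, then $\rho(s,t)^{r_j}\leq2L_j(\sigma(t)-\sigma(s))$. Thus $\dhol{1/r_j}(\bK_p\circ\tau_p,0)$ is bounded in probability for each $j$, and Lemma~\ref{lm-upgrade} applies. The failure for $\alpha=1/2$ follows from Proposition~\ref{pr-limit}, because a reparameterized polygon has bounded variation.
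\end{proof}

For the original parameterization, we take Kloosterman or Birch sums with $a$ uniform in $\Fpt$, and we use the moments
$$
M_q(N)=\frac1{pN}\sum_{a\in\Fp}\sum_{x\in\Fp}|S_0(x)|^q.
$$

\begin{lemma}\label{lm-holder}
Let $q=4$ or $6$. Suppose that $M_q(N)\ll(N/p)^{q/2-1}(\log p)^C$ for some $C$ and all $N$. Then $\bK_p$ converges in law to $\bK$ for $\dhol{\alpha}$, for all $\alpha<1/2-1/q$.
\end{lemma}

\begin{proof}
Replacing $S_0$ by $S_u$ amounts to translating $a$. So~(\ref{eq-hilbert}) and Minkowski's inequality give $\expect(m_q(N)^q)\ll(\log p)^{q/2}M_q(N)$. For $N\leq p^{9/10}$ and any $\eps>0$, it follows that
\begin{equation}\label{eq-mq}
\expect(m_q(N))\ll_\eps(N/p)^{1/2-1/q-\eps}.
\end{equation}
For $N>p^{9/10}$, Lemmas~\ref{lm-katz} and~\ref{lm-moments} give $\expect(m_8(N)^8)\ll(N/p)^3$, and~(\ref{eq-mq}) follows from~(\ref{eq-mono}).

If $t-s<1/p$, then $\rho(s,t)\leq\sqrt p\,(t-s)\leq(t-s)^{1/2}$. Otherwise we apply Lemma~\ref{lm-chain} with $\delta=t-s$. For $0<\beta<1/2-1/q$, we obtain
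$$
\dhol{\beta}(\bK_p,0)\leq1+16\sum_N(p/N)^\beta m_q(N).
$$
The expectation is bounded by~(\ref{eq-mq}), and we conclude by Lemma~\ref{lm-upgrade}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-holder} (1)]
For $N>\sqrt p$, Lemmas~\ref{lm-katz} and~\ref{lm-moments} give $M_4(N)\ll(N/p)(\log p)^8$. For $N\leq\sqrt p$, write $\xi(x)=f(x)\psi_p(ax)$ and sum over $a$:
$$
M_4(N)=\frac1{Np^2}\sum_{\substack{1\leq n_i\leq N\\n_1+n_2=n_3+n_4}}\ \sum_{x\in\Fp}f(x+n_1)f(x+n_2)\overline{f(x+n_3)f(x+n_4)}.
$$
Unless $(n_3,n_4)$ is a permutation of $(n_1,n_2)$, the phase of the inner sum is a non-constant rational function with at most four poles, all simple. That sum is then $O(\sqrt p)$ by Weil's bound. Hence
$$
M_4(N)\ll\frac{N^2p+N^3\sqrt p}{Np^2}\ll\frac Np,
$$
and Lemma~\ref{lm-holder} applies with $q=4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-birch}]
Theorem~\ref{th-main} and Theorem~\ref{th-holder} (3) were proved for all admissible families. The last proof also applies to $f(x)=\psi_p(x^3)$. The phase of the inner sum is then linear in $x$, with slope $3(n_1^2+n_2^2-n_3^2-n_4^2)$, and this vanishes modulo $p$ only for permutations.

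For the last assertion, let $c\equiv-a\pmod p$ with $p\leq c<2p$, and put $x_0=\sqrt{c/3}\leq\sqrt p$. For an integer $x=x_0+u$, we have
$$
\psi_p(ax+x^3)=e\Bigl(\frac{x_0^3-cx_0}{p}\Bigr)e\Bigl(\frac{3x_0u^2+u^3}{p}\Bigr).
$$
If $|u|\leq p^{1/4}/10$, then $|3x_0u^2+u^3|\leq p/25$. The sum of these $n\sim p^{1/4}/5$ consecutive terms therefore has modulus at least $n/2$. So, for large $p$ and \emph{every} $a$, there are $s<t$ with $t-s=n/(p-1)$ and
$$
|K_p(t,a)-K_p(s,a)|\geq\frac{n}{2\sqrt p}\geq\frac1{10}(t-s)^{1/3}.
$$
For $\delta>0$, the function
$$
F_\delta(X)=\min\Bigl(1,\sup_{0<t-s\leq\delta}\frac{|X_{s,t}|}{(t-s)^{1/3}}\Bigr)
$$
is continuous for each H\"older norm of exponent at least $1/3$. We have shown that $F_\delta(K_p)\geq1/10$ for large $p$. But $\expect F_\delta(\rK)\to0$ as $\delta\to0$, by Theorem~\ref{th-main} (1).
\end{proof}

For the sixth moment, we need cancellation in both $a$ and $b$ in the sums
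$$
T(h)=\frac1{p(p-1)}\sum_{a\in\Fp}\sum_{b\in\Fpt}Z_{h_1}\cdots Z_{h_6},\qquad
Z_{h_i}=\frac1{\sqrt p}\sum_{x\in\Fpt}\psi_p((a-h_i)x+b\bar x),
$$
for $h$ in the hyperplane $W$ defined by $h_1+h_2+h_3=h_4+h_5+h_6$.

\begin{lemma}\label{lm-quintic}
There is a non-zero polynomial $G\in\Zz[h_1,\ldots,h_5]$ with the following property. If $h\in W(\Fp)$ and $G(h)\neq0$, then the $h_i$ are distinct and $T(h)\ll1/p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th-holder} (2)]
Let $\mathcal M(N)$ be the average of $M_6(N)$ over $b\in\Fpt$. We claim that
\begin{equation}\label{eq-six}
\mathcal M(N)\ll(N/p)^2(\log p)^5.
\end{equation}
Given this, Markov's inequality shows that all but $O(p/\log p)$ values of $b$ satisfy $M_6(N)\leq(N/p)^2(\log p)^7$ for every $N$. Lemma~\ref{lm-holder} applies along any sequence of such values. The convergence is therefore uniform over them, and it persists after averaging over $b$.

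Suppose first that $N\leq\sqrt p$. We add the non-negative term $b=0$ and sum over $a$ and $b$. Thus $Np^3\mathcal M(N)$ is bounded by a constant times the number of $x\in\Fp$ and $1\leq n_1,\ldots,n_6\leq N$ such that
$$
\sum_{i=1}^3n_i=\sum_{i=4}^6n_i,\qquad\sum_{i=1}^3\frac1{x+n_i}=\sum_{i=4}^6\frac1{x+n_i}.
$$
Unless the two triples are permutations of each other, there are at most five values of $x$. The count is $O(pN^3+N^5)=O(pN^3)$, which proves~(\ref{eq-six}) in this range.

Suppose now that $N>\sqrt p$. By~(\ref{eq-su}), we have
$$
\mathcal M(N)=\frac pN\sum_{h\in W(\Fp)}\gamma(h_1)\gamma(h_2)\gamma(h_3)\overline{\gamma(h_4)\gamma(h_5)\gamma(h_6)}\,T(h).
$$
If we replace $T(h)$ by $\expect(\st_{h_1}\cdots\st_{h_6})$, this becomes $O((N/p)^2)$ by~(\ref{eq-hw}). The replacement changes $T(h)$ by $O(1/p)$ if $G(h)\neq0$, by Lemma~\ref{lm-quintic}, and by $O(p^{-1/2})$ in all cases, by Lemma~\ref{lm-katz}. For large $p$, the polynomial $G$ is non-zero modulo $p$, and the Schwartz--Zippel induction on the number of variables gives
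$$
\sum_{G(h_1,\ldots,h_5)=0}|\gamma(h_1)\cdots\gamma(h_5)|\leq(\deg G)\|\gamma\|_\infty\|\gamma\|_1^4.
$$
Using $|\gamma(h_6)|\leq N/p$, we conclude that
$$
\mathcal M(N)\ll\Bigl(\frac Np\Bigr)^2+\frac{(\log p)^5}{p}+\frac Np\,\frac{(\log p)^4}{\sqrt p}.
$$
Since $p^{-1/2}<N/p$, this is~(\ref{eq-six}).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lm-quintic}]
Let $\mathcal Y\subset\Pp^5$ be defined by
$$
x_1\cdots x_6\neq0,\qquad\sum x_i=\sum\frac1{x_i}=0.
$$
It is an open part of the Barth--Nieto quintic~\cite{bn}. Let $\mathcal Y_h$ be its section by the hyperplane $\sum h_ix_i=0$. By orthogonality, and by summing over each line through the origin,
\begin{equation}\label{eq-count}
\sum_{a,b\in\Fp}Z_{h_1}\cdots Z_{h_6}=|\mathcal Y_h(\Fp)|-\frac1p|\mathcal Y(\Fp)|.
\end{equation}
For $h=0$, the term $a=b=0$ equals $(p-1)^6/p^3$ and all others are bounded. Hence $|\mathcal Y(\Fp)|=p^3+O(p^2)$. For distinct $h_i$, the terms with $b=0$ contribute $O(1)$ to~(\ref{eq-count}). It is therefore enough to prove that $|\mathcal Y_h(\Fp)|=p^2+O(p)$ for suitable $h$.

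Assume that the $h_i$ are distinct. The equations $\sum x_i=\sum h_ix_i=0$ define a space $\Pp^3$, on which any four of the $x_i$ are linearly independent. Let $\mathcal S_h\subset\Pp^3$ be the quintic surface
$$
\sum_i\prod_{j\neq i}x_j=0.
$$
The complement of $\mathcal Y_h$ in $\mathcal S_h$ consists of the fifteen lines $x_i=x_j=0$, so we may count the points of $\mathcal S_h$ instead. We claim that for general $h\in W(\Cc)$, all singularities of $\mathcal S_h$ are nodes, that is, ordinary double points.

At most three coordinates vanish at any point of $\mathcal S_h$. If exactly two vanish, say $x_1$ and $x_2$, the equation has linear part a non-zero multiple of $x_1+x_2$, so the point is smooth. If $x_1$, $x_2$, $x_3$ vanish, they are local coordinates, and the tangent cone is the non-degenerate quadric $x_1x_2+x_2x_3+x_3x_1=0$.

Next, a point of $\mathcal Y(\Cc)$ is singular exactly when all $x_i^2$ are equal. This gives the ten points obtained by permuting the coordinates of $\omega=(1,1,1,-1,-1,-1)$. Putting $x_i=\omega_i(1+u_i)$, we find that the tangent cone at $\omega$ is $\sum\omega_iu_i^2=0$ on the space
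$$
\Bigl\{u\ :\ \sum\omega_iu_i=0\Bigr\}\big/\,\Cc\cdot(1,\ldots,1).
$$
The form is non-degenerate there, because this space is the orthogonal of an isotropic line, modulo that line.

The elements of $W$ correspond precisely to the hyperplanes through $\omega$. A general one avoids the other nine singular points and cuts the tangent cone at $\omega$ in a non-degenerate quadric. By Bertini's theorem, its intersection with $\mathcal Y$ is smooth away from $\omega$. This proves the claim.

Having distinct $h_i$ and only nodal singularities is a constructible condition on the scheme $W\simeq\mathbf A^5_{\Zz}$, and it holds at the generic point. So it holds on an open set $G\neq0$, for some non-zero integral polynomial $G$.

Let $h\in W(\Fp)$ with $G(h)\neq0$, and consider the $\ell$-adic cohomology of $\mathcal S_h$ over $\bar{\mathbf F}_p$. By the weak Lefschetz theorem, $\mathcal S_h$ is connected and $H^1=0$. In odd characteristic, a node of a surface is \'etale locally the quotient $\mathbf A^2/\{\pm1\}$, so Poincar\'e duality holds with $\mathbf Q_\ell$-coefficients. Thus $H^3=0$ and $H^4=\mathbf Q_\ell(-2)$. Finally, $H^2$ has bounded dimension~\cite{katz-betti} and weights at most $2$ by~\cite{deligne}. The trace formula gives $|\mathcal S_h(\Fp)|=p^2+O(p)$.
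\end{proof}

\section{Applications}\label{sec-applis}

We use two continuity theorems for geometric rough paths of finite $r$-variation, where $2<r<3$. First, such a rough path and a path of finite $s$-variation, with $1/r+1/s>1$, have a canonical joint lift, which depends continuously on both~\cite[\S 9.4]{fv}. Second, the solution of a linear differential equation depends continuously on the driving rough path; see~\cite{lyons} or~\cite[Ch.~10]{fv}. For piecewise smooth paths, these lifts and solutions are the classical ones.

\begin{proof}[Proof of Theorem~\ref{th-applis}]
Part (1) follows from Theorem~\ref{th-main} and Proposition~\ref{pr-limit}.

For (2), put $y_x=(\xi(x)U+\overline{\xi(x)}V)/\sqrt p$. Let $R_p$ be the polygonal path, parameterized like $K_p$, which joins the partial sums of
$$
\log(1+y_x)-y_x=-\frac1{2p}\bigl(UV+VU+\xi(x)^2U^2+\overline{\xi(x)}^2V^2\bigr)+O(p^{-3/2}).
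$$
The ordered product is exactly $Y_p(1)$, where $Y_p(0)=1$ and
$$
dY_p=Y_p\bigl(U\,dK_p+V\,d\overline{K_p}+dR_p\bigr).
$$
By completion and Weil's bound, the partial sums of $\xi(x)^2=\psi_p(2ax+2b\bar x)$ are $O(\sqrt p\log p)$. Hence $R_p(t)\to-\frac t2(UV+VU)$, uniformly in $t$ and $a$. The paths $R_p$ are uniformly Lipschitz, so this convergence also holds in $s$-variation for every $s>1$. The result now follows from Theorem~\ref{th-main} and the two continuity theorems, with $r=5/2$ and $s=5/4$.

For (3), apply (2) in the free associative algebra on $U$ and $V$, modulo words of length greater than $k$. This algebra is finite-dimensional, and the multiple sums of depth at most $k$ are the coefficients of the product in the basis of words.
\end{proof}

\section{Final remarks}\label{sec-final}

\subsection{The remaining exponents}
We expect Theorem~\ref{th-holder} (1) to hold for all $\alpha<1/2$, but we have not proved this. It would imply that, for every $\eps>0$ and for all but $o(p)$ values of $a$, the bound
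$$
\sum_{x\in I}\psi_p(ax+b\bar x)\ll|I|^{1/2}p^{\eps}
$$
holds for \emph{all} intervals $I\subset[1,p-1]$. This is Hooley's Hypothesis $R^*$~\cite{hooley} for these values of $a$. By Theorem~\ref{th-birch}, an argument that reaches the exponent $1/3$ for $b=1$ must use a property of Kloosterman sums which Birch sums do not share. For Birch sums, our results place the critical exponent between $1/4$ and $1/3$.

\subsection{Similar works}
(1) Kloosterman paths modulo prime powers were studied by Ricotta and Royer~\cite{rr}, by Ricotta, Royer and Shparlinski~\cite{rrs}, and by Mili\'cevi\'c and Zhang~\cite{mz}. The limit theorems there concern finite distributions and the uniform topology. For prime moduli and with two varying parameters, Autissier, Bonolis and Lamzouri~\cite{abl} obtained precise tail estimates for the maximum of the path.

(2) Donsker's theorem was extended to rough paths by Breuillard, Friz and Huesmann~\cite{bfh}. Rough paths were brought to exponential sums by Cellarosi and Selk~\cite{cs}, in the case of quadratic Weyl sums. Formula~(\ref{eq-area}) is a Sato--Tate counterpart of L\'evy's Fourier expansion of the Brownian area~\cite{levy}.

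(3) Averaging over the position of a short interval goes back to Davenport and Erd\H os~\cite{de}. The link between the Barth--Nieto quintic and the sixth moment of complete Kloosterman sums appears in~\cite{hsvv}. Estimates for two-variable sums of products of Kloosterman sums, valid outside a subvariety of shifts, are central to the work of Kowalski, Michel and Sawin~\cite{kms}. Lemma~\ref{lm-quintic} is an estimate of this kind, in which the exceptional subvariety must not contain the hyperplane $W$.

\end{document}
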